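\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,paralist}
\usepackage[square]{natbib}

\newcommand{\Name}[1]{\textsc{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\act}{\mathbin{\triangleright}}
\newcommand{\actp}{\mathbin{\triangleright'}}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\wt}{\widetilde}

\newtheoremstyle{break}{}{}{\itshape}{}{\bfseries}{.}{\newline}{}
\newtheoremstyle{breakup}{}{}{\upshape}{}{\bfseries}{.}{\newline}{}
\theoremstyle{break}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
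\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{breakup}
\newtheorem{remarks}[definition]{Remarks}
\numberwithin{equation}{section}
\setdefaultenum{\itshape i.)}{a.)}{I.)}{A.)}

\title{\scshape $H$-equivariant Morita equivalence:\\
a short proof for the kernel and image\\ of the forgetful morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{Motivation and aim}

Suppose that two algebras of observables $\A$ and $\B$ are \Name{Morita}
equivalent and that the same symmetry acts on both. One wants to know whether
the symmetry lifts to a given equivalence bimodule, and in how many ways. For
the functions on a manifold, this includes the classical problem of lifting a
group or \Name{Lie} algebra action to a line bundle. If the symmetry is a
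\Name{Hopf} algebra $H$, the two questions ask for the image and the fibres of
the morphism of \Name{Picard} groupoids
\begin{equation*}
  \Pic_H \longrightarrow \Pic
\end{equation*}
which forgets the action.

The main result of the thesis of \citet{jansen} treats this morphism for unital
algebras in ring-theoretic, $^*$- and strong \Name{Morita} theory. Every
non-empty fibre is a torsor under a group $\GL_0(H,\B)$ or $\U_0(H,\B)$ of
cocycles modulo coboundaries, and this group is the kernel at $\B$. Between
algebras with momentum maps, the morphism is surjective.\footnote{The text of
Chapter~2 of the thesis was not available to us. We take the statement from its
introduction and its Appendix~A.2.4, and from \citep[Thm.~4.14]{jw} as restated
in \citep[Sect.~2.3]{jnsw}. For the image we include the splitting from
\citep[Thm.~6.1]{waldmann} and \citep[Sect.~4]{jnsw}.} Our aim is a short and
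complete proof in this generality.

\subsubsection*{\Name{Hopf} cocycles}

The only earlier proof for general $H$ that we know is that of
\citet[Sect.~4.2 and App.~A]{jw}. Its computations fall into four stages.
\begin{compactenum}
\item The cocycles and the unitary cocycles are shown to form groups, with an
  explicit formula for the inverse.
\item The coboundaries are shown to be cocycles.
\item From two lifts one forms the operators
  $x\mapsto h\sw1\act(S(h\sw2)\actp x)$ and checks that they define a cocycle.
\item Conversely, a lift twisted by a cocycle is checked to be a lift.
\end{compactenum}
For finite-dimensional $C^*$-\Name{Hopf} algebras, a related kernel is computed
by \citet[Prop.~6.11]{kodaka}. For coactions on one-sided modules, the
correspondence with cocycles belongs to the non-abelian cohomology of
\citet{nw1,nw2}. In particular, \citep[Prop.~1.7]{nw2} shows that an invertible
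element is a cocycle exactly when it twists the regular \Name{Hopf} module into
a \Name{Hopf} module.

\subsubsection*{Cancellation}

We keep the parametrisation of \Name{Jansen} and \Name{Waldmann}, but replace
the four stages by one observation: \emph{a lift is a basis of a free module of
rank one over the convolution algebra $\Hom(H,\B)$.} For any multiple $\bb\rho$
of a lift $\rho$, the defect in each axiom is a coefficient depending only on
$\bb$, multiplied by $\rho$. Since $\rho$ cancels, each axiom is
\emph{equivalent} to one condition on $\bb$. This settles stages
\textit{iii.)} and \textit{iv.)} at once.

Stages \textit{i.)} and \textit{ii.)} then need no computation. The conditions
on $\bb$ do not depend on $\rho$, and changes of basis can be composed and
reversed, so the cocycles form a group. Coboundaries are cocycles because an
automorphism carries lifts to lifts. Finally, the inner products are handled by
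two multiplications in a $^*$-algebra.

The tools are standard. The cancellation lemma is the usual untwisting of a
diagonal action, see \citep{sweedler}. The linking algebra is due to
\citet{bgr} and was applied to group actions by \citet{combes}. The involution
on the convolution algebra and the lift defined by momentum maps are taken from
\citep{jnsw}. The result itself is not new; our contribution is the shorter
argument.

\subsection*{Structure and results}

Section~\ref{sec:morita} writes the definitions in terms of convolution and
provides two elementary lemmas. Section~\ref{sec:picard} contains the proof.
Its one substantial step is Proposition~\ref{prop:basis}. The fibres and the
kernel are given in Theorem~\ref{thm:kernel}, and the image in
Theorem~\ref{thm:image}. Beyond the elementary rules for \Name{Hopf} algebras,
the only result quoted in the proofs is the classical fact that
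$\B=\End_\A(\E)$ for an invertible bimodule $\E$.

\section{\Name{Morita} equivalence}
\label{sec:morita}

In this section we fix the setting. Let $H$ be a \Name{Hopf} algebra over a
commutative ring $\C$, with $\Delta(h)=h\sw1\otimes h\sw2$, counit
$\varepsilon$ and antipode $S$. All algebras and modules are unital, and all
bimodules are symmetric over $\C$. Linearity and $\otimes$ refer to $\C$.

We call the $^*$-theory and the strong theory the \emph{involutive case}. There
$\C=\mathsf{R}(\mathrm{i})$ with an ordered ring $\mathsf{R}$, all algebras are
$^*$-algebras, and $H$ is a \Name{Hopf} $^*$-algebra.

\subsection{Convolution}

For a $\C$-module $M$ put $\wt M=\Hom_\C(H,M)$, and regard $m\in M$ as the
constant $h\mapsto\varepsilon(h)m$. Any bilinear product $M\times N\to P$
extends to a product $\wt M\times\wt N\to\wt P$ by
\begin{equation*}
  (ff')(h)=f(h\sw1)f'(h\sw2).
\end{equation*}
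Associative laws carry over by coassociativity. Thus $\wt\B$ is an algebra if
$\B$ is, and $\wt\E$ is a $(\wt\B,\wt\A)$-bimodule if $\E$ is a
$(\B,\A)$-bimodule.

In the involutive case, $\theta(h)=S(h)^*$ is an antilinear involution of $H$
which reverses the coproduct and conjugates the counit. For a $^*$-algebra
$\Lk$, the formula
\begin{equation}\label{eq:star}
  f^*(h)=f(\theta h)^*
\end{equation}
therefore makes $\wt\Lk$ a $^*$-algebra containing $\Lk$. Indeed,
$(ff')^*(h)=\bigl(f(\theta h\sw2)f'(\theta h\sw1)\bigr)^*=(f'^*f^*)(h)$.

From now on $\A$ and $\B$ are left $H$-module algebras. We write their actions
as unital algebra homomorphisms
\begin{equation*}
  \alpha:\A\to\wt\A,\quad \alpha(a)(h)=h\act a,
  \qquad\qquad
  \beta:\B\to\wt\B,\quad \beta(c)(h)=h\act c .
\end{equation*}
In the involutive case we require $^*$-actions, that is,
$(h\act a)^*=S(h)^*\act a^*$ and likewise for $\B$. This says that $\alpha$ and
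$\beta$ are $^*$-homomorphisms.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $V$ be a left $H$-module and $N$ a $\C$-module. Then $F\mapsto F^\sharp$,
where $F^\sharp(h,v)=F(h\sw1,h\sw2\act v)$, is a linear bijection of the space
of bilinear maps $H\times V\to N$.
\end{lemma}

\begin{proof}
Put $F^\flat(h,v)=F(h\sw1,S(h\sw2)\act v)$. Then $F\mapsto F^\flat$ is the
inverse, because
$h\sw1\otimes h\sw2S(h\sw3)=h\otimes1=h\sw1\otimes S(h\sw2)h\sw3$.
\end{proof}

\subsection{Equivalence bimodules}

\begin{definition}[Equivalence bimodule]
A ring-theoretic equivalence bimodule is an invertible $(\B,\A)$-bimodule $\E$.
A $^*$-equivalence bimodule is a $(\B,\A)$-bimodule $\E$ with Hermitian,
non-degenerate inner products $\langle\cdot,\cdot\rangle_\A$ and
${}_\B\langle\cdot,\cdot\rangle$. They are right $\A$-linear in the second
argument and left $\B$-linear in the first, respectively. They are full, that
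is, their values span $\A$ and $\B$, and they satisfy
\begin{equation*}
  \langle cx,y\rangle_\A=\langle x,c^*y\rangle_\A,\qquad
  {}_\B\langle xa,y\rangle={}_\B\langle x,ya^*\rangle,\qquad
  {}_\B\langle x,y\rangle\,w=x\,\langle y,w\rangle_\A
\end{equation*}
for $a\in\A$, $c\in\B$ and $x,y,w\in\E$. The bimodule is strong if both inner
products are completely positive. In the involutive case, isomorphisms are
required to be isometric.
\end{definition}

In the involutive case, let $\overline\E=\{x^*\mid x\in\E\}$ be the conjugate
bimodule, with $ax^*c=(c^*xa^*)^*$, and write
\begin{equation*}
  x^*y=\langle x,y\rangle_\A,\qquad xy^*={}_\B\langle x,y\rangle .
\end{equation*}
The algebraic identities in the definition, together with their adjoints, say
that
$\Lk=\bigl(\begin{smallmatrix}\B&\E\\ \overline\E&\A\end{smallmatrix}\bigr)$
is an associative $^*$-algebra, the \emph{linking algebra}. All expressions
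below that involve a star are computed in the $^*$-algebra $\wt\Lk$.

Let $\Z(\B)$ be the centre of $\B$. We write $\G(\Z(\B))$ for its group of
invertible elements in the ring-theoretic case, and for its group of unitary
elements in the involutive case.

\begin{lemma}[Endomorphisms and automorphisms]\label{lem:end}
Let $\E$ be an equivalence bimodule of any of the three kinds.
\begin{compactenum}
\item Left multiplication $\B\to\End_\A(\E)$ is bijective.
\item The automorphisms of $\E$ are the maps $x\mapsto zx$ with
  $z\in\G(\Z(\B))$.
\end{compactenum}
\end{lemma}

\begin{proof}
For invertible bimodules, \textit{i.)} is part of \Name{Morita}'s theorem
\citep[\S18]{lam}. In the involutive case write $1_\B=\sum_i x_iy_i^*$. Then
$T\in\End_\A(\E)$ is multiplication by $\sum_i(Tx_i)y_i^*$, and $c\E=0$ implies
$c=\sum_i(cx_i)y_i^*=0$.

By \textit{i.)}, the bimodule automorphisms are the multiplications by
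invertible central elements $z$. By non-degeneracy and \textit{i.)}, such a map
preserves $x^*y$ exactly when $z^*z=1$. It then preserves $xy^*$ as well.
\end{proof}

\subsection{$H$-equivariant equivalence bimodules}

A linear map $\rho:\E\to\wt\E$ is the same as a bilinear map
$(h,x)\mapsto h\act x=\rho(x)(h)$.

\begin{definition}[Compatible action]
A linear map $\rho:\E\to\wt\E$ is a compatible action if
\begin{align}
  \rho(xa)&=\rho(x)\alpha(a), \tag{A0}\\
  1\act x&=x, \tag{A1}\\
  (gh)\act x&=g\act(h\act x), \tag{A2}\\
  \rho(cx)&=\beta(c)\rho(x) \tag{A3}
\end{align}
for all $x\in\E$, $a\in\A$, $c\in\B$ and $g,h\in H$. In the involutive case we
also require
\begin{equation}
  \rho(x)^*\rho(y)=\alpha(x^*y),\qquad \rho(x)\rho(y)^*=\beta(xy^*). \tag{A4}
\end{equation}
\end{definition}

These are the usual axioms. For instance, (A4) evaluated at $h$ reads
\begin{equation*}
  \langle S(h\sw1)^*\act x,\,h\sw2\act y\rangle_\A=h\act\langle x,y\rangle_\A,
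  \qquad
  {}_\B\langle h\sw1\act x,\,S(h\sw2)^*\act y\rangle=h\act{}_\B\langle x,y\rangle .
\end{equation*}
The map $\beta$ is a compatible action on the $(\B,\B)$-bimodule $\B$, whose
inner products are $x^*y$ and $xy^*$.

Fix one of the three theories. Then $\Pic(\B,\A)$ denotes the set of
isomorphism classes $[\E]$ of equivalence bimodules in that theory. Likewise,
$\Pic_H(\B,\A)$ denotes the set of classes $[\E,\rho]$ of such bimodules with a
compatible action, taken up to equivariant isomorphism. Composition is the
tensor product with the diagonal action. In the involutive case the product
carries the inner product
$\langle y\otimes x,y'\otimes x'\rangle_\A
=\langle x,\langle y,y'\rangle_\B\,x'\rangle_\A$.
The unit at $\B$ is $[\B,\beta]$. This defines the groupoids of \citep{jw}. We
use the groupoid language only to phrase the results: the arguments need just
these formulas for the composition.

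\section{The morphism $\Pic_H\to\Pic$}
\label{sec:picard}

In this section we first compare all actions on one equivalence bimodule $\E$,
and then pass to isomorphism classes.

\subsection{Actions on an equivalence bimodule}

\begin{definition}[The sets $\GL(H,\B)$ and $\U(H,\B)$]
The set $\GL(H,\B)$ consists of all $\bb\in\wt\B$ such that
\begin{align}
  \bb(1)&=1, \tag{G1}\\
  \bb(gh)&=\bb(g\sw1)\,(g\sw2\act\bb(h)), \tag{G2}\\
  \bb\,\beta(c)&=\beta(c)\,\bb \tag{G3}
\end{align}
for all $g,h\in H$ and $c\in\B$. In the involutive case, $\U(H,\B)$ consists of
those $\bb\in\GL(H,\B)$ which also satisfy
\begin{equation}
  \bb\bb^*=1. \tag{G4}
\end{equation}
We write $\G(H,\B)$ for $\GL(H,\B)$ in the ring-theoretic case and for
$\U(H,\B)$ in the involutive case.
\end{definition}

Evaluated on $H$, these are the normalisation, action, module and unitarity
conditions of \citep[App.~A.2.4]{jansen}. No invertibility of $\bb$ is assumed.
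For $\bb\in\wt\B$ and $\rho:\E\to\wt\E$, we denote by $\bb\rho$ the map
$x\mapsto\bb\,\rho(x)$.

\begin{proposition}[Every action is a basis]\label{prop:basis}
Let $\rho$ satisfy \textup{(A0)--(A3)}.
\begin{compactenum}
\item The map $\bb\mapsto\bb\rho$ is a bijection from $\wt\B$ onto the space of
  linear maps $\E\to\wt\E$ satisfying \textup{(A0)}.
\item For $k=1,2,3$, the map $\bb\rho$ satisfies \textup{(A$k$)} if and only if
  $\bb$ satisfies \textup{(G$k$)}.
\end{compactenum}
\end{proposition}

\begin{proof}
Write $h\act x=\rho(x)(h)$ and let $\sigma:\E\to\wt\E$ be linear. By
Lemma~\ref{lem:cancel} there is a unique bilinear map $u:H\times\E\to\E$ with
$\sigma(x)(h)=u(h\sw1,h\sw2\act x)$. Give $\E\otimes\A$ the diagonal action and
put $F(h,x\otimes a)=u(h,xa)-u(h,x)a$. By (A0) for $\rho$,
\begin{align*}
  \bigl(\sigma(xa)-\sigma(x)\alpha(a)\bigr)(h)
  &=u\bigl(h\sw1,(h\sw2\act x)(h\sw3\act a)\bigr)
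    -u(h\sw1,h\sw2\act x)\,(h\sw3\act a)\\
  &=F^\sharp(h,x\otimes a).
\end{align*}
Hence $\sigma$ satisfies (A0) exactly when $F=0$, that is, when every
$u(h,\cdot)$ is $\A$-linear. By Lemma~\ref{lem:end} this means that
$u(h,x)=\bb(h)x$ for a unique $\bb\in\wt\B$, or equivalently that
$\sigma=\bb\rho$. This proves \textit{i.)}.

For \textit{ii.)} write $h\actp x=\bb(h\sw1)(h\sw2\act x)$. By (A3) for $\rho$,
\begin{equation*}
  g\actp(h\actp x)
  =\bb(g\sw1)\,(g\sw2\act\bb(h\sw1))\,\bigl(g\sw3\act(h\sw2\act x)\bigr).
\end{equation*}
Put $d(g,h)=\bb(gh)-\bb(g\sw1)(g\sw2\act\bb(h))$. The defects of $\bb\rho$ in
(A1), (A2) and (A3) are then
\begin{align*}
  1\actp x-x&=(\bb(1)-1)\,x,\\
  (gh)\actp x-g\actp(h\actp x)
    &=d(g\sw1,h\sw1)\,\bigl(g\sw2\act(h\sw2\act x)\bigr),\\
  \bb\rho(cx)-\beta(c)\,\bb\rho(x)&=\bigl(\bb\beta(c)-\beta(c)\bb\bigr)\,\rho(x).
\end{align*}
Each right-hand side vanishes identically exactly when its coefficient does.
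For the first this is Lemma~\ref{lem:end}, and for the third it is
\textit{i.)}. For the second, Lemma~\ref{lem:cancel} applied with $g$ fixed
turns the vanishing into $d(g\sw1,h)(g\sw2\act x)=0$ for all $g,h,x$. This says
$d(\cdot,h)\rho=0$, so \textit{i.)} applies again.
\end{proof}

\subsection{The groups $\GL(H,\B)$ and $\U(H,\B)$}

The conditions (G1)--(G3) mention neither $\E$ nor $\rho$. We may therefore
change the basis in Proposition~\ref{prop:basis} at will, and this gives the
group structure.

\begin{corollary}[Group structure]\label{cor:group}
The set $\GL(H,\B)$ is a group under convolution.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:basis} to the bimodule $\B$, and let
$\bb,\bb'\in\GL(H,\B)$. The maps $\beta$, $\bb\beta$ and
$\bb'(\bb\beta)=(\bb'\bb)\beta$ satisfy (A0)--(A3) in turn. Hence $1$ and
$\bb'\bb$ lie in $\GL(H,\B)$. Expanding $\beta$ in the basis $\bb\beta$ gives
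$\bb''\in\GL(H,\B)$ with $\beta=\bb''\bb\beta$, so $\bb''\bb=1$. A monoid in
which every element has a left inverse is a group.
\end{proof}

In particular, (G4) is equivalent to $\bb^*=\bb^{-1}$ for $\bb\in\GL(H,\B)$.
Thus $\U(H,\B)$ is the intersection of $\GL(H,\B)$ with the unitary group of
$\wt\B$, and is a group too.

\begin{lemma}[Inner products]\label{lem:unitary}
In the involutive case, let $\rho$ be a compatible action and
$\bb\in\GL(H,\B)$. Then $\bb\rho$ satisfies \textup{(A4)} if and only if
$\bb\in\U(H,\B)$.
\end{lemma}

\begin{proof}
By (A4) for $\rho$ and by (G3),
\begin{equation*}
  (\bb\rho(x))^*\,\bb\rho(y)=\rho(x)^*\,\bb^*\bb\,\rho(y),\qquad
  \bb\rho(x)\,(\bb\rho(y))^*=\beta(xy^*)\,\bb\bb^* .
\end{equation*}
If $\bb$ is unitary, this gives (A4) for $\bb\rho$. Conversely, (A4) for
$\bb\rho$ gives $\beta(xy^*)\bb\bb^*=\beta(xy^*)$. Since $1_\B$ is a sum of
elements $xy^*$, it follows that $\bb\bb^*=1$.
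\end{proof}

\subsection{The kernel}

For $z\in\G(\Z(\B))$ put $\hat z=z\,\beta(z^{-1})\in\wt\B$, that is,
$\hat z(h)=z\,(h\act z^{-1})$.

\begin{theorem}[Fibres and kernel of $\Pic_H\to\Pic$]\label{thm:kernel}
The following holds in ring-theoretic, $^*$- and strong \Name{Morita} theory.
\begin{compactenum}
\item If an equivalence bimodule $\E$ has a compatible action, then the group
  $\G(H,\B)$ acts freely and transitively on its compatible actions by
  $\rho\mapsto\bb\rho$.
\item The map $z\mapsto\hat z$ is a homomorphism from $\G(\Z(\B))$ to the centre
  of $\G(H,\B)$. Its kernel consists of the $H$-invariant elements. The pairs
  $(\E,\rho)$ and $(\E,\bb\rho)$ are isomorphic if and only if $\bb=\hat z$ for
  some $z\in\G(\Z(\B))$.
\item The group $\G_0(H,\B)=\G(H,\B)\big/\widehat{\G(\Z(\B))}$ acts freely and
  transitively on every non-empty fibre of $\Pic_H(\B,\A)\to\Pic(\B,\A)$.
\item The map $\bb\mapsto[\B,\bb\beta]$ induces an exact sequence of groups
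  \begin{equation}\label{eq:exact}
    1\longrightarrow\G_0(H,\B)\longrightarrow\Pic_H(\B)\longrightarrow\Pic(\B).
  \end{equation}
\end{compactenum}
\end{theorem}

\begin{proof}
Part \textit{i.)} follows from Proposition~\ref{prop:basis},
Corollary~\ref{cor:group} and Lemma~\ref{lem:unitary}. Complete positivity is a
property of $\E$ alone, so the strong case needs nothing further.

For \textit{ii.)}, recall that the automorphisms of $\E$ are the maps
$x\mapsto zx$. Such a map transports $\rho$ to the compatible action
\begin{equation*}
  x\longmapsto z\,\rho(z^{-1}x)=\hat z\,\rho(x).
\end{equation*}
Taking $\E=\B$ shows $\hat z\in\G(H,\B)$, and freeness gives the criterion for
isomorphism. The constant $z$ is central in $\wt\B$, and $\beta(z^{-1})$
commutes with $\G(H,\B)$ by (G3). Hence $\hat z$ is central in $\G(H,\B)$, and
$\widehat{zz'}=z\,\widehat{z'}\,\beta(z^{-1})=\hat z\,\widehat{z'}$. Finally,
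$\hat z=1$ means $\beta(z)=z$, that is, $z$ is invariant.

For \textit{iii.)}, the rule $\bb\cdot[\E,\rho]=[\E,\bb\rho]$ is well defined
because bimodule isomorphisms are $\B$-linear. The fibre over $[\E]$ is the set
of compatible actions on $\E$ modulo isomorphism, so \textit{i.)} and
\textit{ii.)} give the claim.

For \textit{iv.)}, part \textit{iii.)} shows that $\bb\mapsto[\B,\bb\beta]$
identifies $\G_0(H,\B)$ with the fibre over $[\B]$. It remains to see that this
map is multiplicative. The canonical isomorphism $\B\otimes_\B\E\to\E$, which
is isometric in the involutive case, carries the diagonal action of $\bb\beta$
and $\rho$ to
\begin{equation*}
  cx\longmapsto\bb\beta(c)\,\rho(x)=\bb\rho(cx).
\end{equation*}
Thus $[\B,\bb\beta]\circ[\E,\rho]=[\E,\bb\rho]$. Now take
$(\E,\rho)=(\B,\bb'\beta)$.
\end{proof}

\begin{remarks}[Hypotheses and twisting from the right]
~\vspace{-5mm}
\begin{compactenum}
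\item Apart from the definition \eqref{eq:star}, the antipode has entered only
  in Lemma~\ref{lem:cancel}. In the ring-theoretic case it need not be
  bijective.
\item If $S$ is bijective, as it always is in the involutive case, there is a
  mirror version with $\A$ in place of $\B$. Apply
  Proposition~\ref{prop:basis} to $\E$ as an
  $(\A^{\mathrm{op}},\B^{\mathrm{op}})$-bimodule, with the \Name{Hopf} algebra
  $H^{\mathrm{cop}}$. By (G3), the group
  $\GL(H^{\mathrm{cop}},\A^{\mathrm{op}})$ is $\GL(H,\A)$ with the opposite
  product, and it twists $\rho$ to $x\mapsto\rho(x)\mathsf a$. The identities
  \begin{equation*}
    (\rho(x)\mathsf a)^*\rho(y)\mathsf a=\mathsf a^*\mathsf a\,\alpha(x^*y),
    \qquad
    \rho(x)\mathsf a\,(\rho(y)\mathsf a)^*=\rho(x)\,\mathsf a\mathsf a^*\rho(y)^*
  \end{equation*}
  replace those of Lemma~\ref{lem:unitary}. So $\G(H,\A)$ acts freely and
  transitively from the right on the compatible actions, and $\G_0(H,\A)$ does
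  so on the non-empty fibres. The left and right actions commute. Hence
  $\bb\rho=\rho\mathsf a$ defines isomorphisms $\G(H,\A)\cong\G(H,\B)$ and
  $\G_0(H,\A)\cong\G_0(H,\B)$ whenever a pair $(\E,\rho)$ exists.
\end{compactenum}
\end{remarks}

\subsection{The image}

\begin{definition}[Momentum map]
A momentum map for $\A$ is a unital algebra homomorphism $J_\A:H\to\A$ with
$h\act a=J_\A(h\sw1)\,a\,J_\A(S(h\sw2))$. In the involutive case it is required
to be a $^*$-homomorphism.
\end{definition}

As an element of $\wt\A$, a momentum map has the inverse
$J_\A^{-1}=J_\A\circ S$, and the defining equation reads
$\alpha(a)=J_\A\,a\,J_\A^{-1}$. In the involutive case $J_\A$ is unitary, since
$J_\A^*(h)=J_\A(S(h)^*)^*=J_\A(S(h))$.

\begin{theorem}[Image of $\Pic_H\to\Pic$]\label{thm:image}
On algebras with chosen momentum maps, and in each of the three theories,
\begin{equation*}
  [\E]\longmapsto[\E,\rho_J],\qquad \rho_J(x)=J_\B\,x\,J_\A^{-1},
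\end{equation*}
is a groupoid morphism $\Pic\to\Pic_H$ which is right inverse to the forgetful
morphism. In particular, $\Pic_H(\B,\A)\to\Pic(\B,\A)$ is surjective, and
$\Pic_H(\B)\cong\G_0(H,\B)\rtimes\Pic(\B)$.
\end{theorem}

\begin{proof}
The formula $h\act x=J_\B(h\sw1)\,x\,J_\A(S(h\sw2))$ satisfies (A1) and (A2),
because $\Delta$, $J_\A$ and $J_\B$ are unital homomorphisms and $S$ is a unital
antihomomorphism. Inserting $J_\B^{-1}J_\B$ and $J_\A^{-1}J_\A$ gives
$\rho_J(cxa)=\beta(c)\rho_J(x)\alpha(a)$, which is (A0) and (A3). In the
involutive case, unitarity gives $\rho_J(x)^*=J_\A\,x^*J_\B^{-1}$, and (A4)
follows by multiplying out.

Every bimodule isomorphism intertwines the actions $\rho_J$, and $\rho_J=\beta$
on the bimodule $\B$. If $y$ lies in a $(\mathcal D,\B)$-bimodule and
$\mathcal D$ has a momentum map $J_{\mathcal D}$, then
\begin{equation*}
  \rho_J(y)\otimes_\B\rho_J(x)
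  =J_{\mathcal D}\,y\,J_\B^{-1}\otimes_\B J_\B\,x\,J_\A^{-1}
  =\rho_J(y\otimes_\B x).
\end{equation*}
So the assignment is well defined and respects units and composition.
Forgetting the action returns $[\E]$. Hence the last map in \eqref{eq:exact} is
a split surjection, which gives the semidirect product.
\end{proof}

\section*{Outlook}

Two questions lie outside the theorem and are not settled by this proof.
\begin{compactenum}
\item Proposition~\ref{prop:basis} starts from one compatible action. Without
  momentum maps, the existence of such an action remains a genuine lifting
  problem.
\item The units were used for the identity $\B=\End_\A(\E)$ and for fullness in
  Lemma~\ref{lem:unitary}. For non-unital algebras it would be natural to try
  the same argument with cocycles taking values in a multiplier algebra.
\end{compactenum}

\end{document}
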